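\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\lang}{\mathrm{L}}
\newcommand{\zug}[1]{\langle #1 \rangle}
\newcommand{\Pa}{{\cal P}}
\newcommand{\Ha}{{\cal H}}
\newcommand{\Ba}{{\cal B}}
\newcommand{\Co}{{\cal C}}
\newcommand{\Lex}{\mathrm{Lex}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\rev}{\mathsf{R}}

\title{How Nondeterministic are Good-For-Games Pushdown Automata?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An automaton is {\em good for games\/} (GFG) if a strategy that sees only the input read so far can build an accepting run on every word in its language. Finite-state GFG automata are close to deterministic ones: they can be determinized at an exponential cost, and their strategies need only finite memory. For pushdown automata, it is known that GFGness keeps games decidable, and it has been open whether it also keeps the automata close to deterministic ones in these respects.

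We show that it does not. First, no computable function bounds the cost of determinizing those GFG pushdown automata that can be determinized, and it is undecidable whether a given one can. This holds already for automata that make a single binary choice. Second, the equivalence of GFG pushdown automata is undecidable, in contrast with the theorem of S\'enizergues for deterministic ones. Third, some language is recognized by a GFG pushdown automaton, yet no GFG pushdown automaton for it has a computable strategy. These results answer questions of Guha, Jecker, Lehtinen, and Zimmermann, and hold on both finite and infinite words.

We also settle the case left open in the table of Boker, Kupferman, and Skrzypczak for the complementation of finite-state GFG automata: complementing a co-B\"uchi automaton into a Streett automaton involves an exponential blow-up.
\end{abstract}

\section{Introduction}

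A nondeterministic automaton accepts a word if one of its runs does, and the choice of this run may depend on the entire word. This is harmless when the word is given, as in model checking. It is an obstacle when the word is produced by two players, as in synthesis, since a player who commits to a transition does not yet know how the play will continue. The usual remedy is determinization. For finite-state automata it is expensive, and for pushdown automata it is in general impossible.

{\em Good-for-games\/} (GFG) automata~\cite{HP06}, also called history-deterministic~\cite{Col09}, offer another remedy. Such an automaton may have choices, but it has a strategy that makes them on the basis of the past, and that never loses a word of the language. The strategy does not have to be known: its existence is enough for the automaton to replace a deterministic one in the solution of a game. This raises the question that Boker, Kupferman, and Skrzypczak put in the title of~\cite{BKS17}, namely how deterministic these automata really are.

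For finite-state automata, much of the answer is known. A GFG automaton need not contain an equivalent deterministic one, but it always has a finite-state strategy~\cite{BKKS13}. It can be exponentially smaller than every deterministic automaton when the acceptance condition is co-B\"uchi, whereas for the B\"uchi condition the gap is at most quadratic~\cite{KS15}, and only recently was shown to exist~\cite{CPT26}. The acceptance condition of a GFG automaton can be simplified to a B\"uchi, co-B\"uchi, or weak one in the same cases as that of a deterministic automaton, and weak GFG automata can be determinized by deleting transitions~\cite{BKS17}. Moreover, for a fixed number of priorities, GFGness of parity automata can be decided in polynomial time~\cite{LP25}.

For pushdown automata there is more at stake, as games with nondeterministic context-free winning conditions are undecidable. Lehtinen and Zimmermann~\cite{LZ22} showed that, on infinite words, GFG pushdown automata are more expressive than deterministic ones, while their games remain decidable. Guha, Jecker, Lehtinen, and Zimmermann~\cite{GJLZ24} extended this to finite words. They proved that GFG pushdown automata can be exponentially smaller than deterministic ones, that unrestricted pushdown automata can be doubly exponentially smaller than GFG ones, and that a strategy cannot always be implemented by a pushdown transducer. They left the following questions, which to the best of our knowledge have remained open.
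\begin{enumerate}
\item The gap in succinctness between nondeterministic and deterministic pushdown automata has no computable bound~\cite{Val76,Har80}. On which side of GFG automata does this gap lie?
\item Is it decidable whether a GFG pushdown automaton has an equivalent deterministic one?
\item Is the equivalence of GFG pushdown automata decidable, as is that of deterministic ones~\cite{Sen01}?
\item Does every GFG pushdown automaton have a computable strategy?
\item Does the language of every GFG pushdown automaton at least have {\em some\/} GFG automaton whose strategy is implemented by a pushdown transducer?
\end{enumerate}

We answer all five. The gap has no computable bound on either side, and the answer to the other four questions is negative. The automata we construct are simple. They have no $\epsilon$-transitions, and those that witness the gap to deterministic automata make one binary choice during the entire run. For the last two questions we prove a statement about languages: there is a GFG pushdown language such that every strategy, of every automaton for it, separates two computably inseparable sets. For automata without $\epsilon$-transitions, we show that such a separating set is also sufficient for computing a strategy.

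The results have a common source. A strategy knows the whole content of the stack, while the automaton sees only its top. Suppose that an automaton has several ways to translate its stack into a word, and that it accepts the continuations that are lexicographically below the translation. Then one of the ways is best for all continuations, and so the automaton is GFG, no matter how hard it is to find the best way. In order to show that other automata for the same language face the same choice, we prove an interchange lemma, by which a run that compares one word with two others must give up one of the comparisons.

Several ingredients are adapted from earlier work. Our basic construction generalizes an example from~\cite{GJLZ24}, in which the automaton chooses the larger of two numbers. The interchange lemma follows the cut-and-paste method of Ogden, Ross, and Winklmann~\cite{ORW85}. Comparing a computation with a shifted copy of itself goes back to Post~\cite{Pos46}. The detection of counter errors by weights comes from the proof of Almagor, Boker, and Kupferman~\cite{ABK22} of Krob's undecidability theorem for tropical automata~\cite{Kro94}.

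Section~\ref{sec:prelim} gives the definitions and the basic construction, and Section~\ref{sec:interchange} proves the interchange lemma. Sections~\ref{sec:succinct}, \ref{sec:equiv}, and~\ref{sec:strategies} contain the main results, on determinization, equivalence, and strategies, respectively. In Section~\ref{sec:consequences} we derive the second gap, move to infinite words, and show that the possibility of simplifying the acceptance condition is undecidable. There we also return to finite-state automata and, by an independent argument, fill in the entry that is missing from the complementation table of~\cite{BKS17}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Pushdown Automata}

A {\em pushdown automaton\/} (PDA) is a tuple $\Pa=\zug{\Sigma,\Gamma,Q,q_0,\Delta,F}$, consisting of an input alphabet, a stack alphabet, a finite set of states, an initial state, a set of transitions, and a set of accepting states. Its {\em size\/} is $|\Sigma|+|\Gamma|+|Q|$. A {\em configuration\/} is a pair of a state and a stack word, written with its top on the left. A transition $\zug{q,X,\sigma,q',\gamma}$, where $\sigma\in\Sigma\cup\{\epsilon\}$ and $|\gamma|\leq 2$, leads from $\zug{q,X\eta}$ to $\zug{q',\gamma\eta}$ while reading $\sigma$. A special symbol $\bot\in\Gamma$ always occurs at the bottom of the stack, and nowhere else.

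A {\em run\/} on $u\in\Sigma^*$ is a finite sequence of consecutive transitions that starts in $\zug{q_0,\bot}$ and reads $u$. It is {\em accepting\/} if its last state is in $F$. The language $\lang(\Pa)$ consists of the words that have an accepting run, and $\lang(\Pa^c)$ is the language obtained when runs start in the configuration $c$. The automaton is {\em real-time\/} if it has no $\epsilon$-transitions. It is {\em deterministic\/} (a DPDA) if, for every configuration and letter $\sigma$, at most one transition that reads $\sigma$ or $\epsilon$ is enabled. We use two standard facts~\cite{HU79}: membership in $\lang(\Pa)$ and in its set of prefixes is decidable, and a DPDA can be effectively complemented.

We write $u^\rev$ for the reverse of $u$, and $u^{-1}L$ for $\{v \mid uv\in L\}$. For words over a totally ordered alphabet, we write $z\preceq y$ if $z$ is a prefix of $y$, or $z$ has the smaller letter in the first position in which the two differ. This {\em lexicographic order\/} is total. For bit strings of equal length we denote its strict version by $<$.

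\subsection{Good-For-Games Pushdown Automata}

A {\em strategy\/} for a PDA $\Pa$ is a function $g$ that maps every prefix $u$ of a word in $\lang(\Pa)$ to a run $g(u)$ on $u$, such that $g(u)$ is a prefix of $g(u\sigma)$ whenever both are defined, and $g(u)$ is accepting whenever $u\in\lang(\Pa)$. A PDA that has a strategy is a {\em GFG-PDA}.\footnote{In~\cite{GJLZ24}, a {\em resolver\/} chooses one transition at a time, given the run so far and the next letter. A strategy can be computed from a resolver, and for real-time automata the two notions coincide. We construct real-time automata and prove lower bounds for all strategies, so our results hold under both definitions.}

As in the finite-state case~\cite{KS15,BKS17}, a strategy only visits configurations that accept everything that can still be accepted.

\begin{lemma}
\label{lem:residual}
Let $\Pa$ be a PDA with language $L$. If a run on $u$ ends in a configuration $c$, then $\lang(\Pa^c)\subseteq u^{-1}L$. If this run is $g(u)$ for a strategy $g$, then $\lang(\Pa^c)=u^{-1}L$.
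\end{lemma}

\begin{proof}
For the inclusion, concatenate the run on $u$ with an accepting run from $c$. For the equality, note that if $uv\in L$, then $g(uv)$ is an accepting extension of $g(u)$.
\end{proof}

\begin{example}[\cite{GJLZ24}]
\label{ex:max}
The language $\{a^i\$a^j\$b^k\$ \mid k\leq\max\{i,j\}\}$ has a GFG-PDA. The automaton pushes both blocks of $a$'s and then chooses which of them to compare with the $b$'s. The strategy chooses the longer block.
\end{example}

We generalize the example from numbers to words. A {\em transducer\/} $T$ is a possibly nondeterministic finite automaton over an alphabet $A$, in which every transition outputs a nonempty word over a totally ordered alphabet $B$. We require that $T$ has an initial state, and that every state has a transition on every letter. For $s\in A^*$, let $T(s)$ be the lexicographically greatest output of a run of $T$ on $s$. For a new letter $\$$, let
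\[
\Lex(T)=\{s^\rev\,\$\,z \mid s\in A^*,\ z\in B^*,\ z\preceq T(s)\}.
\]

\begin{lemma}
\label{lem:lex}
For every transducer $T$, one can construct a real-time GFG-PDA for $\Lex(T)$ whose only choices are those of $T$.
\end{lemma}

\begin{proof}
The automaton pushes the letters it reads until it sees $\$$, at which point the stack holds $s$. On $\$$, it chooses an initial state of $T$ and enters the {\em comparison phase}. In this phase it remembers a state of $T$ and a buffer, which is initially empty. It reads a letter $\sigma$ by a single transition, as follows. If the buffer is empty, it pops a letter, chooses a transition of $T$ on this letter, and puts the output in the buffer; if there is no letter to pop, it gets stuck. It then compares $\sigma$ with the first letter in the buffer. If they are equal, it deletes this letter from the buffer. If $\sigma$ is smaller, it moves to a sink that accepts $B^*$. If $\sigma$ is larger, it gets stuck. The accepting states are those reached after $\$$.

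When the choices follow a run of $T$ on $s$ with output $y$, the automaton accepts after $\$$ exactly the words $z\preceq y$. Every sequence of choices can be extended to such a run, so the language is $\Lex(T)$. When $\$$ is read, the word $s$ is known. The strategy then fixes a run of $T$ with output $T(s)$, and follows it.
\end{proof}

\section{A Run Cannot Follow Two Comparisons}
\label{sec:interchange}

Consider an input that contains three strings $x$, $y$, and $z$, in this order. In this section we show that an automaton that is small with respect to their length cannot keep $z$ tied to both $x$ and $y$.

A {\em template\/} of width $n$ and length $\ell$ is a function that maps $x,y,z\in\{0,1\}^n$ to a word $u(x,y,z)\in\Sigma^\ell$ and has the following form. For every index $1\leq i\leq n$ there are three distinguished positions, called the $x$-, $y$-, and $z$-position of $i$, whose letters depend only on the $i$-th bit of $x$, $y$, and $z$, respectively. These $3n$ positions are distinct, and the letters in all other positions are fixed. All $x$-positions precede all $y$-positions, which precede all $z$-positions.

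\begin{lemma}
\label{lem:interchange}
Consider a PDA $\Pa$ with states $Q$ and stack alphabet $\Gamma$, and a template $u$ of width $n=6m$ and length $\ell$, such that
\begin{equation}
\label{eq:large}
2^m>2(\ell+1)^2|Q|^2|\Gamma|^2.
\end{equation}
For every $x\in\{0,1\}^n$, let $r_x$ be an accepting run on $u(x,x,x)$, and let $\Co$ be the set of last configurations of these runs. Then there are $x<x'$ for which one of the following holds.
\begin{description}
\item[(1)] $\Pa$ accepts both $u(x,x,x')$ and $u(x',x',x)$.
\item[(2)] Both $u(x,x',x')$ and $u(x',x,x)$ have runs that end in $\Co$.
\item[(3)] Both $u(x',x,x')$ and $u(x,x',x)$ have runs that end in $\Co$.
\end{description}
\end{lemma}

\begin{proof}
Consider a part of a run during which the stack is never lower than it is at the beginning of the part. We call it {\em closed\/} if it ends at the height at which it began, and {\em final\/} if it extends to the end of the run. A {\em segment\/} is a part that is closed or final. The {\em type\/} of a segment records whether it is closed and, for each of its two ends, the state, the top stack symbol, and the number of letters read so far. The right-hand side of~(\ref{eq:large}) bounds the number of types.

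A segment does not inspect the stack below its initial top symbol. Hence, if two runs have segments of the same type, then replacing the segment of the first run by that of the second yields a run. If the segments are closed, the new run ends in the same configuration as the first run. Otherwise, it ends in the same state as the second.

We first show that every $r_x$ has a segment that reads at least $2m$ and at most $4m$ of the $z$-positions. The entire run is a final segment, so we may take a shortest segment that reads at least $2m$ of them. If the stack has its initial height at some inner point of this segment, then the segment splits into two shorter ones, and so it reads fewer than $4m$ of the $z$-positions. Otherwise, its first transition increases the height. Deleting this transition, and also the last one if the segment is closed, leaves a shorter segment. So it reads at most $2m+1$ of the $z$-positions.

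Fix such a segment in each $r_x$. By~(\ref{eq:large}), there is a set $S$ of more than $2^{n-m}$ strings whose segments have the same type. These segments read the same interval $J$ of input positions. We choose a set $Y$ of $m$ indices as follows.
\begin{itemize}
\item If $J$ misses some $y$-position, then it contains no $x$-position. At least $2m$ indices have their $z$-position in $J$. Choose $m$ of them whose $y$-positions are all inside $J$ or all outside $J$.
\item If $J$ contains all the $y$-positions, consider the indices whose $z$-position is outside $J$. There are at least $2m$ of them. Choose $m$ whose $x$-positions are all inside $J$ or all outside $J$.
\end{itemize}
As $|S|>2^{n-m}$, there are $x<x'$ in $S$ that agree outside $Y$. Exchange the segments of $r_x$ and $r_{x'}$. Both resulting runs are accepting.

If the $x$- and $y$-positions of $Y$ are on the same side of $J$, then its $z$-positions are on the other side, and the two runs read the words in~(1). In the remaining cases, the $y$-positions of $Y$ are inside $J$ and its $x$-positions are outside. The two runs then read the words in~(2) if the $z$-positions of $Y$ are inside $J$, and the words in~(3) if they are outside. In these cases $J$ contains a $y$-position and misses a $z$-position, so it does not reach the end of the input. Hence the segments are closed, and both runs end in $\Co$.
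\end{proof}

\section{Determinization Has No Computable Bound}
\label{sec:succinct}

In this section we let the automaton choose between two deterministic translations of its stack. The two translations agree for as long as the stack describes the computation of a given Turing machine. If the machine halts, a bounded part of the stack tells which translation is greater. If it runs for a long time, Lemma~\ref{lem:interchange} applies.

\begin{theorem}
\label{thm:succinct}
For every Turing machine $M$, started on a blank tape, one can construct a real-time GFG-PDA $\Pa_M$ that makes a single binary choice and has the following properties.
\begin{enumerate}
\item If $M$ halts, then $\Pa_M$ has an equivalent real-time DPDA.
\item If $M$ runs for more than $k$ steps, then every PDA for the complement of $\lang(\Pa_M)$ has size $2^{\Omega(k)}$, where the constants do not depend on $M$. In particular, if $M$ does not halt, then this complement is not context-free.
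\end{enumerate}
\end{theorem}

We start with the construction. Let $M$ have a two-way infinite tape, with the head initially in cell $0$. Let $\Theta$ be the set of contents of a cell, namely a tape symbol possibly accompanied by a state, and let $\Box\in\Theta$ be the blank. The next content of a cell is a function $\psi$ of its current content and those of its two neighbors. We let $\psi$ return a new symbol $\dagger$ when its middle argument carries the halting state, and define it arbitrarily on other triples that cannot occur. For $j\geq 1$, let
\[
\nxt(\theta_1\cdots\theta_j)=\psi(\Box,\Box,\theta_1)\,\psi(\Box,\theta_1,\theta_2)\cdots\psi(\theta_{j-1},\theta_j,\Box)\,\psi(\theta_j,\Box,\Box),
\]
which is a word of length $j+2$. Let $Z_0$ be the initial content of cell $0$, and let $Z_{i+1}=\nxt(Z_i)$. Until $M$ halts, $Z_i$ lists the cells $-i,\ldots,i$ at time $i$. If $Z_h$ contains the halting state, then $Z_{h+1}$ contains $\dagger$.

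We define two deterministic transducers, $T_0$ and $T_1$. Their input letters are triples $\zug{\theta,b_0,b_1}$, where $\theta\in\Theta\cup\{\#\}$ and $b_0,b_1$ are bits. The output alphabet consists of the pairs $\zug{\theta,b}$, where $\theta\in\Theta\cup\{\#,\dagger\}$ and $b$ is a bit, and of two letters $\top_0$ and $\top_1$ that are never output. We order it so that $\zug{\theta,0}$ is below $\zug{\theta,1}$, and $\top_0,\top_1$ are above all pairs. The sequence of first components of a word is its {\em main track}.
\begin{itemize}
\item $T_0$ translates $\zug{\theta,b_0,b_1}$ to $\zug{\theta,b_0}$.
\item $T_1$ remembers a pair $\zug{\theta'',\theta'}\in\Theta^2$, initially $\zug{\Box,\Box}$. On $\zug{\theta,b_0,b_1}$ with $\theta\in\Theta$, it outputs $\zug{\psi(\theta'',\theta',\theta),b_1}$ and remembers $\zug{\theta',\theta}$. On a letter with $\theta=\#$, it outputs $\psi(\theta'',\theta',\Box)\,\psi(\theta',\Box,\Box)\,\#$ with zero bits, and returns to $\zug{\Box,\Box}$. In addition, it precedes its first output by $Z_0\#$, with zero bits.
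\end{itemize}
Thus, on the main track, $T_0$ is the identity, while $T_1$ writes $Z_0\#$ and then translates each block $Z\#$ to $\nxt(Z)\#$. Let $\Pa_M$ be the GFG-PDA that Lemma~\ref{lem:lex} gives for the disjoint union of $T_0$ and $T_1$. Its only choice is between the two transducers, when it reads $\$$.

\begin{lemma}
\label{lem:halting}
If $M$ halts, then there is a number $H$ such that, for every $s$, the words $T_0(s)$ and $T_1(s)$ have no common prefix of length $H$.
\end{lemma}

\begin{proof}
Let $Z_h$ contain the halting state, and let $H$ be the length of $Z_0\#\cdots Z_h\#Z_{h+1}$. Assume that there is a common prefix of length $H$, and let $p$ be its main track. By the definition of $T_0$, the word $p$ is a prefix of the main track of $s$. By the definition of $T_1$, it starts with $Z_0\#$. If $p$ starts with $Z_0\#\cdots Z_i\#$, for $i\leq h$, then the main track of $T_1(s)$ starts with $Z_0\#\cdots Z_{i+1}\#$. By induction, $p=Z_0\#\cdots Z_h\#Z_{h+1}$. So $s$ contains $\dagger$, which is impossible.
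\end{proof}

For the long computations, assume that none of $Z_0,\ldots,Z_n$ contains the halting state, and let $x,y,z\in\{0,1\}^n$. We define two words whose main track is $Z_0\#\cdots Z_n\#Z_{n+1}$, and whose length is therefore $O(n^2)$.
\begin{itemize}
\item The input word $s(x,y)$ carries $y$ in the bits $b_1$ of the first $n$ letters of $Z_n$, and $x$ in the bits $b_0$ of the first $n$ letters of $Z_{n+1}$.
\item The output word $w(z)$ carries $z$ in the bits of the first $n$ letters of $Z_{n+1}$.
\end{itemize}
All other bits are zero. The transducer $T_1$ writes the $j$-th letter of $Z_{n+1}$ when it reads the $j$-th letter of $Z_n$. Hence,
\begin{equation}
\label{eq:outputs}
T_0(s(x,y))=w(x),\qquad\text{and}\qquad w(y)\text{ is a prefix of }T_1(s(x,y)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:succinct}]
Assume that $M$ halts. Every transition of a transducer outputs at least one letter. So, by Lemma~\ref{lem:halting}, the first $H$ letters of $s$, or all of $s$ if it is shorter, determine which of $T_0(s)$ and $T_1(s)$ is greater. These are the last letters that $\Pa_M$ reads before $\$$. A DPDA can keep them in its state, and make the choice accordingly.

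Assume now that $M$ runs for more than $k\geq 6$ steps, and let $n=6m$ be the largest multiple of $6$ that is at most $k$. Consider the template
\[
u(x,y,z)=s(x,y)^\rev\,\$\,w(z)\,\top_0 ,
\]
which has width $n$ and length $\ell=O(n^2)$. By~(\ref{eq:outputs}), the word $u(x,y,z)$ is outside $\lang(\Pa_M)$ iff $z\geq x$ and $z\geq y$. A PDA for the complement thus accepts all the words $u(x,x,x)$. If it satisfied~(\ref{eq:large}), then by Lemma~\ref{lem:interchange} it would also accept one of $u(x',x',x)$, $u(x',x,x)$, and $u(x,x',x)$, for some $x<x'$. All three words are in $\lang(\Pa_M)$. Therefore $2(\ell+1)^2|Q|^2|\Gamma|^2\geq 2^m$, and the size of the PDA is $2^{\Omega(k)}$.
\end{proof}

\begin{corollary}
\label{cor:succinct}
The following hold already for real-time GFG-PDAs that make a single binary choice.
\begin{enumerate}
\item It is undecidable whether a GFG-PDA has an equivalent DPDA.
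\item No computable function of the size of a GFG-PDA bounds the size of the smallest equivalent DPDA, when there is one.
\item No computable function of the size of a GFG-PDA bounds the size of the smallest PDA for its complement, when there is one.
\end{enumerate}
\end{corollary}

\begin{proof}
Since DPDAs can be complemented, $\Pa_M$ has an equivalent DPDA iff $M$ halts. This proves the first claim. By Theorem~\ref{thm:succinct}, a bound as in the third claim would let us compute from $M$ a number of steps within which $M$ halts, if it halts at all. The halting problem would then be decidable. As the complementation of DPDAs is effective, a bound as in the second claim would have the same consequence.
\end{proof}

\section{Equivalence is Undecidable}
\label{sec:equiv}

The inclusion problem is undecidable already for DPDAs. One cannot reduce it to equivalence by taking a union, since the union of two DPDAs need not be GFG. In this section we obtain the union in a different way. We use the fact that, over a one-letter output alphabet, Lemma~\ref{lem:lex} lets a GFG-PDA evaluate a max-plus automaton on its stack.

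\begin{theorem}
\label{thm:equiv}
The equivalence problem for GFG-PDAs is undecidable. It is co-r.e.-complete already for real-time automata with computable strategies.
\end{theorem}

We state the reduction in a form that also serves the next section. Let $\varphi_e$ be the $e$-th partial computable function, and for $\beta\in\{0,1\}$, let $E_\beta=\{e \mid \varphi_e(e)=\beta\}$. The set $E_0\cup E_1$ is r.e.-complete, and no computable set {\em separates\/} $E_0$ from $E_1$, that is, contains $E_1$ and is disjoint from $E_0$~\cite{Soa16}.

Fix a deterministic counter machine~\cite{Min67} that, when started with $e$ in its first counter and $0$ in the others, halts in location $\beta$ if $e\in E_\beta$, and runs forever if $e\notin E_0\cup E_1$. Let $I$ be the set of edges of its control graph. Each edge increments a counter, decrements a counter that is positive, or tests that a counter is zero. Let $K_\beta\subseteq I^*$ be the regular set of paths from the initial location to location $\beta$. The sets $K_0$ and $K_1$ are disjoint.

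We regard a new letter $a$ as an increment of the first counter. For a word $w$ over $I\cup\{a\}$, let $\val_j(w)$ be the number of increments of counter $j$ in $w$, minus the number of its decrements. Let $\err(w)$ be the maximum of the following numbers, taken over all counters $j$:
\begin{itemize}
\item $0$;
\item $-\val_j(p)$, for a prefix $p$ of $w$; and
\item $\val_j(p)$, for a prefix $p$ of $w$ that ends with a zero test of counter $j$.
\end{itemize}
Then $\err(w)=0$ iff no counter becomes negative along $w$ and all zero tests are correct. Consequently, $e\in E_\beta$ iff there is $v\in K_\beta$ with $\err(a^ev)=0$.

Let $[v\in K_\beta]$ be $1$ if $v\in K_\beta$, and $0$ otherwise. For a new letter $b$, we define
\[
D_\beta(e)=I^*\cup\bigl\{v\,\$\,b^k \bigm| v\in I^*,\ k\leq 2(e+|v|)+\max\{\err(a^ev),[v\in K_\beta]\}\bigr\}.
\]

\begin{lemma}
\label{lem:compare}
If $e\in E_\beta$, then $D_{1-\beta}(e)\subsetneq D_\beta(e)$. If $e\notin E_0\cup E_1$, then $D_0(e)=D_1(e)$.
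\end{lemma}

\begin{proof}
For a given $v$, the bound on $k$ is larger in $D_\beta(e)$ than in $D_{1-\beta}(e)$ iff $v\in K_\beta$ and $\err(a^ev)=0$. Such a word $v$ exists iff $e\in E_\beta$, and the sets $E_0$ and $E_1$ are disjoint.
\end{proof}

\begin{lemma}
\label{lem:H}
There is a real-time PDA $\Ha$, with states $p_0$ and $p_1$, that recognizes $D_\beta(e)$ when started in $\zug{p_\beta,a^e\bot}$. From each of these configurations it has a computable strategy.
\end{lemma}

\begin{proof}
We first define a transducer $T_{\err}$ over $I\cup\{a\}$. It starts in an idle state, in which it outputs $bb$ for each letter. Just before reading a letter, it may switch from the idle state to a state $\zug{j,-}$, or, if the letter is a zero test of counter $j$, to a state $\zug{j,+}$. It then stays in the state $\zug{j,\pm}$, and outputs $b^{2\pm\val_j(\iota)}$ for each letter $\iota$. A run on $w^\rev$ that switches when the unread part is $p^\rev$ outputs $2|w|\pm\val_j(p)$ letters. Hence $T_{\err}(w^\rev)=b^{2|w|+\err(w)}$.

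All the states of $\Ha$ are accepting. From $p_\beta$, it pushes $v$ while checking whether $v\in K_\beta$. When it reads $\$$, the stack holds $(a^ev)^\rev$, and it starts the comparison phase of $T_{\err}$. If $v\in K_\beta$, it may instead start the comparison phase of the transducer that always outputs $bb$, with one $b$ already in the buffer. The language is $D_\beta(e)$. The strategy computes, on reading $\$$, a sequence of choices that allows the largest number of $b$'s, and follows it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Given $e$ and $\beta$, consider the automaton that reads and pushes exactly $e$ letters $a$, and then proceeds as $\Ha$ from $p_\beta$. By Lemma~\ref{lem:H}, it is a real-time GFG-PDA for $a^eD_\beta(e)$, with a computable strategy. By Lemma~\ref{lem:compare}, the automata for $\beta=0$ and $\beta=1$ are equivalent iff $e\notin E_0\cup E_1$. Finally, the inequivalence of two PDAs is r.e., as one can search for a word that distinguishes them.
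\end{proof}

\section{Strategies Need Not Be Computable}
\label{sec:strategies}

By Lemma~\ref{lem:compare}, one of $D_0(e)$ and $D_1(e)$ always contains the other, and no algorithm can tell which. An automaton that reads $a^e$ and then chooses between $p_0$ and $p_1$ is therefore GFG, and has no computable strategy. This, however, is a defect of the automaton, which could have postponed the choice until it reads $\$$. In this section we design a language in which the choice cannot be postponed.

\begin{theorem}
\label{thm:strategies}
There is a language $L_*$, recognized by a real-time GFG-PDA, such that every strategy of every GFG-PDA for $L_*$ computes a set that separates $E_0$ from $E_1$. In particular, no GFG-PDA for $L_*$ has a computable strategy.
\end{theorem}

The idea is to tie the choice of $\beta$ to a choice between two comparisons. Let $A=\{f,f',\hat0,\hat1,\check0,\check1\}$, and define two morphisms from $A^*$ to $\{b,0,1\}^*$ as follows, where $\sigma$ ranges over $\{0,1\}$:
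\[
\begin{array}{c|cccc}
 & f & \check\sigma & \hat\sigma & f'\\ \hline
\mu_0 & b & b & \sigma & bb\\
\mu_1 & bb & \sigma & b & b
\end{array}
\]
Let $\Sigma=A\cup I\cup\{a,b,0,1,\$,\#,\natural\}$, and order it in any way in which $0$ is below $1$. For $e\geq 0$ and $s\in A^*$, let
\[
R_\beta(e,s)=\{t\in\Sigma^* \mid t\preceq\mu_\beta(s)\#\}\ \cup\ \mu_\beta(s)\#\cdot D_\beta(e).
\]
We define
\[
L_*=\{a^e\,s^\rev\,\natural\,t \mid e\geq 0,\ s\in A^*,\ t\in R_0(e,s)\cup R_1(e,s)\}.
\]

\begin{lemma}
\label{lem:Lstar}
The language $L_*$ is recognized by a real-time GFG-PDA.
\end{lemma}

\begin{proof}
The automaton pushes $a^es^\rev$, and chooses $\beta$ when it reads $\natural$. It then compares the input with $\mu_\beta(s)\#$, as in Lemma~\ref{lem:lex}. It detects the end of $s$ by seeing $a$ or $\bot$ on top of the stack. If the input matches $\mu_\beta(s)\#$ to the end, it moves to the configuration $\zug{p_\beta,a^e\bot}$ of $\Ha$. After the choice of $\beta$, it thus accepts $R_\beta(e,s)$, and by Lemma~\ref{lem:H} it has a strategy for doing so.

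It remains to show that one of $R_0(e,s)$ and $R_1(e,s)$ contains the other, as the strategy can then choose the larger one. If $\mu_0(s)=\mu_1(s)$, this follows from Lemma~\ref{lem:compare}. Otherwise, $\mu_0(s)\#$ and $\mu_1(s)\#$ differ in some position, since $\#$ occurs only at their ends. Let $\mu_\beta(s)\#$ be the greater of the two. Every extension of the other word is below it, and so $R_{1-\beta}(e,s)\subseteq R_\beta(e,s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strategies}]
Let $\Pa$ be a GFG-PDA for $L_*$, with a strategy $g$. We describe an algorithm that, given $e$ and access to $g$, outputs a bit $\beta$ with $D_{1-\beta}(e)\subseteq D_\beta(e)$. By Lemma~\ref{lem:compare}, it then outputs $0$ on $E_0$ and $1$ on $E_1$, as required.

For $x,y\in\{0,1\}^n$, let $s(x,y)=f^n\,\check y\,\hat x\,(f')^n$, where the accents are applied letter by letter. The morphisms are chosen so that
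\[
\mu_0(s(x,y))=b^{2n}\,x\,b^{2n}\qquad\text{and}\qquad\mu_1(s(x,y))=b^{2n}\,y\,b^{2n}.
\]
Consider the template
\[
u(x,y,z)=a^e\,s(x,y)^\rev\,\natural\,b^{2n}\,z\,b^{2n}\,\# ,
\]
of width $n$ and length $e+9n+2$. For $x<x'$, the definition of $L_*$ gives
\begin{align*}
u(x,x,x)^{-1}L_*&=D_0(e)\cup D_1(e), & u(x,x,x')^{-1}L_*&=\emptyset,\\
u(x',x,x')^{-1}L_*&=D_0(e), & u(x,x',x')^{-1}L_*&=D_1(e).
\end{align*}
In particular, $u(x,x,x)\in L_*$, since $\epsilon\in D_0(e)$.

The algorithm chooses $n=6m$ large enough for~(\ref{eq:large}) to hold. This is possible since the length of the template is linear in $m$. It queries $g$ on the $2^n$ words $u(x,x,x)$, and obtains the set $\Co$ of last configurations of the resulting accepting runs. It then enumerates the runs of $\Pa$ until it finds, for some $x<x'$, a run that ends in $\Co$ and reads $u(x',x,x')$ or $u(x,x',x')$. It outputs $\beta=0$ in the first case, and $\beta=1$ in the second.

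As $\Pa$ does not accept $u(x,x,x')$ for $x<x'$, the first alternative in Lemma~\ref{lem:interchange} is impossible. Hence the search terminates. Let $c\in\Co$ be the last configuration of the run it finds. The strategy reaches $c$ on a word whose three strings are equal, so $\lang(\Pa^c)=D_0(e)\cup D_1(e)$, by Lemma~\ref{lem:residual}. The same lemma, applied to the run that was found, gives $\lang(\Pa^c)\subseteq D_\beta(e)$. Thus $D_{1-\beta}(e)\subseteq D_\beta(e)$.
\end{proof}

For real-time automata, the theorem identifies exactly the computational power that strategies need.

\begin{proposition}
\label{pro:converse}
An oracle computes a strategy for every real-time GFG-PDA iff it computes a set that separates $E_0$ from $E_1$.
\end{proposition}

\begin{proof}
One direction is Theorem~\ref{thm:strategies}. For the other, we use the classical fact that a set that separates $E_0$ from $E_1$ computes an infinite path in every infinite decidable tree of bounded branching~\cite{JS72,Soa16}. Consider a real-time GFG-PDA, and list the nonempty words by increasing length. A strategy is described by a sequence of transitions, one for each word, giving the last transition of the run on this word. The entries of words that are not prefixes of the language are unconstrained. Since the language and its set of prefixes are decidable, we can decide whether a finite sequence violates a requirement from a strategy. The finite sequences that do not violate any form a decidable tree of bounded branching, whose infinite paths describe exactly the strategies.
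\end{proof}

\section{Consequences}
\label{sec:consequences}

Table~\ref{table:summary} compares our results on pushdown automata with those of~\cite{GJLZ24}. We first prove its remaining row. We then turn to the setting of~\cite{BKS17}, namely infinite words, the simplification of acceptance conditions, and complementation. We leave open whether one can decide if a GFG-PDA recognizes a regular language, or if it is equivalent to a given DPDA.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l||l|l}
 & In \cite{GJLZ24} & Here\\ \hline\hline
GFG-PDA to DPDA & at least exponential & no computable bound\\
PDA to GFG-PDA & at least doubly exponential & no computable bound\\
Existence of a DPDA & open & undecidable\\
Equivalence & open & undecidable\\
Strategies & not always pushdown & not always computable\\ \hline
\end{tabular}
\caption{The distance of GFG pushdown automata from deterministic and nondeterministic ones.}
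\label{table:summary}
\end{table}

\paragraph*{From nondeterministic to GFG automata}
The automaton $\Pa_M$ is GFG because its two options are equally good for as long as the two translations agree. Giving each option a continuation of its own moves the gap to the other side of GFG automata.

\begin{corollary}
\label{cor:upper-gap}
No computable function of the size of a PDA bounds the size of the smallest equivalent GFG-PDA, when there is one.
\end{corollary}

\begin{proof}
In the notation of Section~\ref{sec:succinct}, let
\[
L'_M=\lang(\Pa_M)\cup\{s^\rev\,\$\,z\,\top_\beta \mid \beta\in\{0,1\}\text{ and $z$ is a prefix of }T_\beta(s)\}.
\]
A PDA for $L'_M$ is obtained from $\Pa_M$ by accepting a final $\top_\beta$ during the comparison with $T_\beta$.

If $M$ halts, then $L'_M$ has a real-time DPDA. As before, the DPDA follows the transducer with the greater output, and it also accepts the letter $\top_\beta$ of this transducer. A word of $L'_M$ that it misses is contributed by the other transducer, and is not in $\lang(\Pa_M)$. In such a word, $z$ is a common prefix of the two outputs. By Lemma~\ref{lem:halting} it is shorter than $H$, so the DPDA can recognize these words using the letters of $s$ that it keeps in its state.

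Assume that $M$ runs for more than $n=6m$ steps, and consider a GFG-PDA for $L'_M$. Use the template $u(x,y,z)=s(x,y)^\rev\,\$\,w(z)$, and the runs of a strategy on the words $u(x,x,x)$. By~(\ref{eq:outputs}) and Lemma~\ref{lem:residual}, these runs are accepting, and every configuration in $\Co$ accepts both $\top_0$ and $\top_1$. On the other hand, for $x<x'$, none of the words $u(x,x,x')$, $u(x,x',x')\top_0$, and $u(x',x,x')\top_1$ is in $L'_M$. This excludes all three alternatives in Lemma~\ref{lem:interchange}, so~(\ref{eq:large}) fails and the automaton has size $2^{\Omega(n)}$. A computable bound on its size would therefore decide the halting problem.
\end{proof}

\paragraph*{Infinite words}
A PDA on infinite words accepts by a condition, such as B\"uchi, co-B\"uchi, or parity, on the states that a run visits infinitely often. It is {\em weak\/} if it is a B\"uchi automaton in which no cycle of the control graph contains both accepting and rejecting states. A strategy is defined as before, except that on every word in the language, the limit of the runs on its prefixes has to be accepting. Weak finite-state GFG automata contain equivalent deterministic ones~\cite{BKS17}. With a stack, all our lower bounds hold already for the weak condition.

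\begin{corollary}
\label{cor:omega}
Corollary~\ref{cor:succinct} and Theorems~\ref{thm:equiv} and~\ref{thm:strategies} hold on infinite words. The GFG-PDAs they provide are weak, and the lower bounds apply to all parity PDAs.
\end{corollary}

\begin{proof}
Replace each language $L$ by $L\flat^\omega$, for a new letter $\flat$. A real-time GFG-PDA or DPDA for $L$ yields a weak one for $L\flat^\omega$. We add a sink that is entered on $\flat$ from the accepting states and loops on $\flat$, and make it the only accepting state.

Conversely, consider a parity PDA $\Pa'$. The set of configurations from which it accepts $\flat^\omega$ is effectively regular~\cite{BEM97}. Take a deterministic finite automaton that tests this property by reading the stack from the bottom up. Annotate every stack symbol with the state that this automaton reaches on the symbols below it, and keep in the control the state it reaches on the entire stack. We obtain a PDA $\Pa$ on finite words that has the same runs as $\Pa'$ on words without $\flat$, and that accepts $u$ iff $\Pa'$ accepts $u\flat^\omega$. If $\Pa'$ recognizes $L\flat^\omega$, then $\Pa$ recognizes $L$, and it inherits from $\Pa'$ determinism or a strategy. If $\Pa'$ recognizes the complement of $L\flat^\omega$, then $\Pa$ recognizes the complement of $L$. The construction is effective, so the lower bounds carry over.
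\end{proof}

\paragraph*{Simplifying the acceptance condition}
If a finite-state co-B\"uchi GFG automaton has an equivalent B\"uchi GFG automaton, then one can be found on a part of its own structure~\cite{BKS17}. For pushdown automata, even the existence of such an automaton cannot be determined.

\begin{corollary}
\label{cor:typeness}
It is undecidable whether a co-B\"uchi GFG-PDA has an equivalent B\"uchi GFG-PDA, and whether it has an equivalent weak one.
\end{corollary}

\begin{proof}
Let $X\subseteq\{0,1\}^\omega$ be the set of words with finitely many $1$'s. In the notation of Section~\ref{sec:equiv}, let
\begin{align*}
N_e&=\{a^ev\,\$\,b^k\flat\,t \mid v\in I^*,\ k<2(e+|v|)+\err(a^ev),\ t\in\{0,1\}^\omega\},\\
N'_e&=\{a^ev\,\$\,b^k\flat\,t \mid v\in K_0\cup K_1,\ k=2(e+|v|),\ t\in X\}.
\end{align*}
A weak GFG-PDA for $N_e$ runs the comparison phase of $T_{\err}$, and moves to an accepting sink if $\flat$ arrives before the output is exhausted. For $N_e\cup N'_e$, we add an option that is available on $\$$ when $v\in K_0\cup K_1$. This option matches $bb$ with each stack symbol. It moves to the sink if $\flat$ arrives early, and to a deterministic co-B\"uchi automaton for $X$ if $\flat$ arrives exactly at the end. The result is a co-B\"uchi GFG-PDA, whose strategy takes the new option when it is available and $\err(a^ev)=0$.

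If $e\notin E_0\cup E_1$, then $N'_e\subseteq N_e$, and the language has a weak GFG-PDA. Otherwise, the halting computation gives a word $u$ with $u^{-1}(N_e\cup N'_e)=X$. The language of a B\"uchi GFG-PDA is a countable intersection of open sets, as it consists of the words on which the strategy is always defined and visits accepting states infinitely often. The same then holds for its residuals, and it is well known that it does not hold for $X$.
\end{proof}

\paragraph*{Complementation without a stack}
The complementation table in~\cite{BKS17} leaves one entry open: the cost of complementing a finite-state co-B\"uchi, parity, or Rabin GFG automaton into a Streett GFG automaton. We show that it is at least exponential, even if the target need not be GFG and may use any acceptance condition. The witness is a variant of the language of Kuperberg and Skrzypczak~\cite{KS15}.

\begin{theorem}
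\label{thm:finite}
For every $n\geq 3$, there is a co-B\"uchi GFG automaton with $2n$ states, over three letters, whose complement requires at least $2^{n/3}$ states in every nondeterministic automaton whose acceptance depends only on the set of transitions taken infinitely often.
\end{theorem}

\begin{proof}
There are $n$ threads, which occupy the positions $1,\ldots,n$. Two of the letters move the threads by permutations that generate the symmetric group. The third letter, $\#$, leaves them in place and {\em cuts\/} the thread in position $1$. Let $L_n$ be the set of words in which some thread is cut only finitely often. A co-B\"uchi automaton for $L_n$ follows the position of one thread. When this thread is cut, it jumps to any position, through a rejecting copy of that position. Its strategy jumps to a thread that has gone uncut for the longest time. On a word in $L_n$, from some point on every such thread is never cut again, so the strategy makes finitely many jumps.

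Let $\Ba$ be an automaton for the complement of $L_n$ with $N$ states, and assume that $N<\binom{n}{\lceil n/3\rceil}$. This binomial coefficient is at least $2^{n/3}$, so it suffices to reach a contradiction. Let $v$ be a word without $\#$ such that every permutation is induced by some prefix of $v$. Let $u$ be a word without $\#$ that starts with $v^N$ and induces a cyclic shift. The word $(u\#)^\omega$ cuts every thread infinitely often, so $\Ba$ has an accepting run on it.

While reading the $i$-th copy of $u$, this run traverses a cycle $\lambda_i$ that starts in some state $q_i$ and reads a positive power of $v$. Let $G_i$ be the group of permutations induced by the cycles from $q_i$ that use only transitions of $\lambda_i$. Suppose that $\lambda_i$ reaches the same state after two prefixes of $v$. Both prefixes can then be completed to such cycles by the same path, so their permutations lie in the same coset of $G_i$. Hence $G_i$ has index at most $N$.

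A group that preserves a set of $k$ positions has index at least $\binom nk$. So no union of orbits of $G_i$ has size between $n/3$ and $2n/3$, and thus $G_i$ has an orbit $O_i$ of size greater than $2n/3$. The part of the word between the beginnings of $\lambda_i$ and $\lambda_{i+1}$ induces a permutation $\pi_i$, and cuts exactly one thread. More than $n/3\geq 1$ positions of $O_i$ are mapped by $\pi_i$ into $O_{i+1}$. We can therefore choose one of them, $j_i$, whose thread is not cut in this part.

For every $i\geq 2$, insert before $\lambda_i$ a cycle that uses only transitions of $\lambda_i$ and moves position $\pi_{i-1}(j_{i-1})$ to position $j_i$. Such a cycle exists, as both positions are in $O_i$. The set of transitions taken infinitely often does not change, so the new run is accepting. In the new word, however, the thread that is in position $j_1$ at the beginning of $\lambda_1$ is never cut again. So $\Ba$ accepts a word in $L_n$, a contradiction.
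\end{proof}

\end{document}
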